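# Fluctuation-induced first-order transitions at planar elastic instabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the static behaviour at elastic phase transitions with a two-dimensional soft sector, retaining all anharmonic couplings between the soft phonon and the other strains. These transitions, at which $c_{44}$ vanishes in a hexagonal or tetragonal crystal, are usually described as continuous, with logarithmic corrections to Landau theory. The couplings omitted in that description are marginal in three dimensions. We derive the one-loop recursion relations for the four centrosymmetric classes and prove that they have no stable fixed point, assuming in the tetragonal case that the anisotropy of the bending modulus stays bounded. The transition is therefore generically of first order, and we calculate its discontinuity. For the class $6/mmm$ the solution is complete. The discontinuity vanishes when one further parameter is tuned, and the specific heat then diverges as $|\ln\tau|^{4/59}$. The familiar exponents $4/9$ and $1/9$ require three tuned parameters. For weak cubic couplings, the basal compliance rises by the universal factor $1.268$ before the transition occurs. Clamping the crystal does not restore a continuous transition at weak coupling.

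## 1. Introduction

Elastic phase transitions are classified by the dimension $m$ of the set of wave vectors on which a sound velocity vanishes (Cowley 1976; Folk *et al.* 1976). If only the soft phonon and its quartic interaction are kept, the upper critical dimension is $2+m/2$. Three-dimensional crystals then behave classically for $m=1$. For $m=2$ the susceptibility and specific heat become
$$\chi\propto\tau^{-1}|\ln\tau|^{r_\chi},\qquad C\propto|\ln\tau|^{r_C},\qquad \tau=|T-T_c|/T_c, \tag{1.1}$$
with $r_\chi=4/9$ and $r_C=1/9$ for a phonon polarized normal to the soft plane. The only instabilities with $m=2$ that have no cubic invariant in the order parameter are those with $c_{44}\to0$ in hexagonal and tetragonal crystals. This theory is reviewed by Schwabl & Täuber (1996), and the same classification underlies later work on quantum elastic criticality (Zacharias *et al.* 2015).

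Schwabl & Täuber point out that the coupling of the soft mode to other acoustic phonons has been left out. By analogy with compressible magnets (Larkin & Pikin 1969; Bergman & Halperin 1976), they expect it to make the transition discontinuous in a free crystal and to leave it continuous in a clamped one.

The closest calculations concern liquid crystals. Smectics (Grinstein & Pelcovits 1981) and nematic elastomers (Stenull & Lubensky 2003; Xing & Radzihovsky 2003) have a soft plane, but symmetry ties their cubic and quartic vertices together. Stenull & Lubensky (2004) also treated a uniaxial solid at $c_{44}=0$, with the energy truncated at second order in the Lagrangian strain. They left aside the complete model, which contains third- and fourth-order constants, and expected it to have the same structure. Its mean-field theory is given by Stenull & Lubensky (2006). More recently, Chowdhury *et al.* (2026) studied isotropic shear instabilities at zero temperature.

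Here we analyse the complete model. Section 2 contains the free energy and its recursion relations. In §3 we prove that the flow loses stability at a finite scale unless it approaches a multicritical manifold, and we calculate the resulting jump. In §4 we solve the hexagonal case, including the clamped crystal. Section 5 summarizes the results and their limits.

## 2. Static properties of the anharmonic crystal

### (a) Ginzburg–Landau free energy functional

We consider the point groups $6/mmm$, $6/m$, $4/mmm$ and $4/m$, with the axis along $x_3$. The displacement is $(u_a,h)$, with $a=1,2$. The wave vector is $(\mathbf p,q)$, with $\mathbf p=p\,\mathbf n$ and $\mathbf n=(\cos\theta,\sin\theta)$.

Near the basal plane, the mode $h$ has stiffness $rp^2+K(\theta)p^4+B(\theta)q^2$, where $r=c_{44}\propto T-T_c$. We therefore give $\mathbf p$ dimension 1 and $q$ dimension 2. The energy density then has dimension 4, while $h$ and $u_a$ have dimensions 0 and 1. With $\phi_a=\partial_ah$, the leading parts of the Lagrangian strain are
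$$2\varepsilon_{a3}=\phi_a,\qquad \varepsilon_{33}=\partial_3h,\qquad \varepsilon_{ab}=\tfrac12(\partial_au_b+\partial_bu_a+\phi_a\phi_b). \tag{2.1}$$
The axis forbids odd powers of $\phi$, and inversion forbids terms with a single strain gradient. Apart from $r\phi^2$, the terms of dimension at most 4 are thus of the types $(\partial\phi)^2$, $\varepsilon\varepsilon$, $\varepsilon\phi\phi$ and $\phi^4$, where $\varepsilon$ stands for $\varepsilon_{33}$ or $\varepsilon_{ab}$. All four types are marginal.

It is convenient to replace the linear parts of $\varepsilon_{33}$ and $\varepsilon_{ab}$ by their conjugate stresses. We define
$$X_0=\phi^2,\qquad \mathbf X=(\phi_1^2-\phi_2^2,\;2\phi_1\phi_2),\qquad \mathbf N=(\cos2\theta,\sin2\theta),$$
$$\sigma_3=\sigma_{33},\qquad \sigma_0=\sigma_{11}+\sigma_{22},\qquad \boldsymbol\sigma=(\sigma_{11}-\sigma_{22},\;2\sigma_{12}).$$
The most general potential, to be supplemented by the bending term $K$, is
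$$G=-\tfrac12\left(s_{33}\sigma_3^2+2s_{13}\sigma_3\sigma_0+s_0\sigma_0^2+\boldsymbol\sigma^T\mathsf s\,\boldsymbol\sigma\right)+\tfrac12rX_0+\Gamma+V, \tag{2.2}$$
$$\Gamma=\tfrac12(\lambda_3\sigma_3+\lambda\sigma_0)X_0+\tfrac12\boldsymbol\sigma^T\mathsf L\,\mathbf X,\qquad V=\tfrac18\mathbf X^T\mathsf v\,\mathbf X .$$
Here $\mathsf s$, $\mathsf L$ and $\mathsf v$ are $2\times2$ matrices, with $\mathsf s$ and $\mathsf v$ symmetric. The compliances form a positive definite form. Landau theory predicts a continuous transition in the free crystal if $\mathsf v>0$, which we assume for the bare parameters.

Three remarks are needed.

(i) The theory leading to (1.1) sets $\Gamma=0$, but no symmetry enforces this. In the class $6/mmm$ one has $\mathsf v=v\mathbb 1$ and $\mathsf L=\mu\mathbb 1$. In terms of the third-order elastic constants,
$$\mu=\frac12+\frac{c_{155}-c_{144}}{4c_{66}},\qquad \lambda=\frac12+s_{13}c_{344}+s_0(c_{144}+c_{155}),$$
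$$\lambda_3=s_{33}c_{344}+s_{13}(c_{144}+c_{155}). \tag{2.3}$$
The terms $\frac12$ come from the geometric nonlinearity in (2.1).

(ii) For a one-dimensional soft sector, the energy density has dimension 5, the soft shear $3/2$ and the other strains $5/2$. The cubic and quartic vertices have dimensions $11/2$ and 6, and are irrelevant.

(iii) For this reason the second soft sector of our crystals, with wave vector along the axis, only shifts the bare parameters.

### (b) Recursion relations

We expand about a uniform state $(\sigma,\phi)$. At fixed strain, the stress-dependent part of (2.2) becomes the harmonic energy of the elastic strain $E$, which is the linear strain plus $\partial\Gamma/\partial\sigma$.

For a mode $(\mathbf p,q)$, integrating out $u_a$ relaxes all in-plane stresses except the normal stress along the direction $\perp$ orthogonal to $\mathbf n$. That stress has $\boldsymbol\sigma=-\sigma_0\mathbf N$. Inverting the remaining $2\times2$ block of the compliance gives the energy
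$$\tfrac12B\,|\delta E_3-\nu\,\delta E_\perp|^2+\frac{|\delta E_\perp|^2}{2S}, \tag{2.4}$$
$$S(\theta)=s_0+\mathbf N^T\mathsf s\,\mathbf N,\qquad \nu=s_{13}/S,\qquad B^{-1}=s_{33}-s_{13}^2/S .$$

Let $\partial_n=\mathbf n\cdot\partial/\partial\boldsymbol\phi$ and $\mathbf z=\frac12\partial_n\mathbf X$. Then $\frac12\partial_nX_0=\mathbf N\cdot\mathbf z$, so that
$$\delta E_3=i(q+\lambda_3\,\boldsymbol\phi\cdot\mathbf p)\,h,\qquad \delta E_\perp=ip\,(\mathbf d\cdot\mathbf z)\,h,\qquad \mathbf d=(\lambda-\mathsf L^T)\mathbf N .$$
In the first term of (2.4) the background merely shifts $q$. After this shift the stiffness of $h$ is $Bq^2+Kp^4+Mp^2$, with
$$M=r+\partial_n^2(\Gamma+V)+(\mathbf d\cdot\mathbf z)^2/S .$$

Now $\partial_n^2V=\mathbf z^T\mathsf v\,\mathbf z+\frac12\mathbf N^T\mathsf v\,\mathbf X$. For any symmetric matrix $\mathsf m$ with half-trace $\bar m$, one has $\mathbf z^T\mathsf m\,\mathbf z=\bar mX_0+\mathbf N^T(\mathsf m-\bar m)\mathbf X$. Hence
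$$M=(r+\lambda_3\sigma_3+\lambda\sigma_0+U_0X_0)+(\boldsymbol\sigma^T\mathsf L\mathbf N+\mathbf U\cdot\mathbf X), \tag{2.5}$$
where, with $\bar v=\frac12\mathrm{tr}\,\mathsf v$,
$$U_0=\bar v+J_0,\qquad \mathbf U=(\tfrac32\mathsf v-\bar v)\mathbf N+\mathbf J,$$
$$J_0=\frac{|\mathbf d|^2}{2S},\qquad \mathbf J=\Big(\frac{\mathbf d\mathbf d^T}{S}-J_0\Big)\mathbf N,\qquad |\mathbf J|=J_0. \tag{2.6}$$

A small correction to the free energy at fixed strain equals the correction to $G$ at fixed stress. After the $q$ integration, the one-loop term is therefore
$$\delta G=\frac{k_BT}2\int^\Lambda\!\frac{d^2p}{(2\pi)^2}\sqrt{\frac{Kp^4+Mp^2}{B}}=\frac\kappa2\Big\langle M^2\Big[\ln\frac M{4K\Lambda^2}+\frac12\Big]\Big\rangle+\dots \tag{2.7}$$
We have omitted a constant and a term linear in $M$, which shifts $T_c$ and the reference strain. The prefactor $\kappa$ and the normalized average are defined by
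$$\kappa\,W(\theta)=\frac{k_BT}{32\pi\sqrt{B(\theta)K(\theta)^3}},\qquad \langle\,\cdot\,\rangle=\int\frac{d\theta}{2\pi}\,W(\theta)\,(\,\cdot\,),\qquad\langle1\rangle=1 .$$

We lower the cutoff to $\Lambda e^{-l}$ and introduce the flow parameter $t$ by $dt=\kappa\,dl$. A prime denotes $d/dt$. Equation (2.7) then gives $G'=-\langle M^2\rangle$. The two brackets in (2.5) are respectively even and odd under $\theta\to\theta+\pi/2$, so their product averages to zero. Comparing coefficients, we find
$$\mathsf v'=-8\langle U_0^2\,\mathbb 1+\mathbf U\mathbf U^T\rangle,\qquad \mathsf L'=-4\,\mathsf L\,\langle\mathbf N\mathbf U^T\rangle,$$
$$(r,\lambda,\lambda_3)'=-4\langle U_0\rangle\,(r,\lambda,\lambda_3),$$
$$\mathsf s'=2\,\mathsf L\langle\mathbf N\mathbf N^T\rangle\mathsf L^T,\qquad s_0'=2\lambda^2,\qquad s_{13}'=2\lambda\lambda_3,\qquad s_{33}'=2\lambda_3^2. \tag{2.8}$$
The field-independent term $-r^2$ yields the specific heat, $C\propto\int(r/\tau)^2dt$.

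The flow of $K$, given in §4(b), is quadratic in the cubic couplings and enters (2.8) only through $W$. In hexagonal crystals $W=1$. For tetragonal crystals we make one assumption:

**(H)** The ratio $\max_\theta K/\min_\theta K$ stays bounded along the flow.

This says that the fluctuations continue to occupy the whole soft plane. Since $B^{-1}$ is a positive, increasing and concave function of $\mathbf N^T\mathsf s\,\mathbf N\ge0$, we have $B^{-1}\ge\cos^2(2\theta-\theta_1)\max B^{-1}$ for some $\theta_1$. Thus (H) implies a bound $W\le W_{\max}$. It follows that $\langle\mathbf N\mathbf N^T\rangle\ge a\mathbb 1$ for some constant $a>0$.

On a finite $t$ interval with bounded couplings, $B$ and $K$ change by finite factors. Finite $t$ thus means finite $l$, and higher loop orders are uniformly small there if the bare coupling is weak.

## 3. Fluctuation-induced first-order transition

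### (a) Loss of stability

Our main result is the following alternative.

*Let $\mathsf v>0$ and $\det\mathsf L\neq0$ at $t=0$, and let $W\le W_{\max}$. Then one of two cases occurs.*

*(A) The lowest eigenvalue of $\mathsf v$ reaches zero at a finite $t^*$, all couplings being finite there.*

*(B) One has $\lambda\ne0$, and $\mathsf L/\lambda\to\mathbb 1$ and $t\,\mathsf v\to0$ as $t\to\infty$.*

*Case (B) is impossible unless the bare couplings satisfy $0<\det\mathsf L<\lambda^2$.*

For the proof, put
$$\mathcal J=\langle J_0\rangle,\qquad A=\langle U_0\rangle=\bar v+\mathcal J,\qquad \Pi=\langle|\mathbf U|^2\rangle^{1/2}.$$
The trace of the first equation in (2.8) gives
$$\bar v'\le-8A^2-4\Pi^2. \tag{3.1}$$
As long as $\mathsf v>0$, the functions $A$ and $\Pi$ are therefore square integrable, and no coupling diverges at finite $t$. We suppose that $\mathsf v>0$ for all $t$ and deduce (B) in four steps.

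(1) *Stability bounds $\mathcal J$ from above.* Since $A\ge\bar v$, (3.1) implies $t\bar v\le1/8$. It also implies
$$(t\bar v)'\le A-8tA^2-\mathcal J-4t\Pi^2\le\frac1{32t}-\mathcal J-4t\Pi^2 .$$
Integration yields
$$\int_1^t(\mathcal J+4t_1\Pi^2)\,dt_1\le\frac{\ln t}{32}+\frac18. \tag{3.2}$$
Define $\Phi(t)=8\int_0^t\Pi$ and $I(t)=\int_0^te^{-\Phi}$. The Cauchy–Schwarz inequality and (3.2) give $\Phi\le2^{-1/2}\ln t+O(1)$. Hence
$$\ln I\ge(1-2^{-1/2})\ln t-O(1). \tag{3.3}$$

(2) *The shear coupling grows relative to the volume coupling.* For $\lambda\ne0$, let $\Delta=\det\mathsf L/\lambda^2$, and let $\tilde{\mathbf N}$ be the unit vector orthogonal to $\mathbf N$. From (2.6) and (2.8),
$$(\ln|\Delta|)'=4\langle2U_0-\mathbf N\cdot\mathbf U\rangle\ge6\langle\tilde{\mathbf N}^T\mathsf v\,\tilde{\mathbf N}\rangle+4\mathcal J\ge4aA. \tag{3.4}$$

(3) *A dominant shear coupling makes $\mathcal J$ too large.* Suppose that $\lambda=0$ or $\int_0^\infty A=\infty$. By (3.4), $\lambda/\|\mathsf L\|\to0$, where $\|\cdot\|$ is the operator norm.

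Put $Y(\theta,t)=|\mathsf L^T\mathbf N|^2$. Because $\|\langle\mathbf N\mathbf U^T\rangle\|\le\Pi$, both $Ye^\Phi$ and $\|\mathsf L\|^2e^\Phi$ are non-decreasing in $t$. Moreover, $S'\le2\lambda^2+2Y$ for every $\theta$.

Fix a small $\epsilon>0$. At late times $|\lambda|\le\epsilon\|\mathsf L\|$, so integration gives
$$S\le\mathrm{const}+2\,(Y+\epsilon^2\|\mathsf L\|^2)\,e^\Phi I\le2\,(Y+2\epsilon^2\|\mathsf L\|^2)\,I/I' .$$
The constant has been absorbed by using $\|\mathsf L\|^2e^\Phi I\to\infty$.

We also have $|\mathbf d|\ge\sqrt Y-\epsilon\|\mathsf L\|$. At all angles where $Y\ge\epsilon\|\mathsf L\|^2$, it follows that
$$J_0\ge\frac{(1-\sqrt\epsilon)^2}{4(1+2\epsilon)}\,\frac{I'}{I}.$$
Now $Y\ge\|\mathsf L\|^2\cos^2(2\theta-\theta_0)$ for some $\theta_0(t)$, so the remaining angles have weight at most $W_{\max}\sqrt\epsilon$.

For small $\epsilon$ we obtain $\mathcal J\ge I'/5I$ at late times. By (3.3),
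$$\int_1^t\mathcal J\ge0.058\,\ln t-O(1),$$
which contradicts (3.2).

(4) *The remaining case.* We now know that $\lambda\ne0$ and $\int_0^\infty A<\infty$. Since $\langle|\mathbf U|\rangle\le2A$, the matrix $\mathsf L$ converges, and $\lambda$ converges to a non-zero limit. Then $S\le\mathrm{const}\,(1+t)$, and so
$$\mathcal J\ge\mathrm{const}\,\frac{\|\lambda\mathbb 1-\mathsf L\|^2}{1+t}.$$
As $\mathcal J$ is integrable, $\mathsf L/\lambda\to\mathbb 1$. As $\bar v$ is decreasing and integrable, $t\bar v\to0$.

Finally, $\Delta$ keeps its sign, and by (3.4) $|\Delta|$ increases strictly. Since $\Delta\to1$, its bare value lies between 0 and 1. This completes the proof.

The limit in case (B) is the set $\mathsf v=0$, $\mathsf L=\lambda\mathbb 1$, which is invariant under (2.8). On it, a uniform shift of $\phi_a$ can be compensated by linear changes of $u_a$ and of the coordinates. This is the symmetry of a nematic elastomer.

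This set is unstable. To linear order about it $\mathsf v'=0$, whereas the couplings $\lambda^2/S$ decay as $1/t$. Relative to them, $\mathsf v$ grows in proportion to $t$. Case (B) is thus multicritical, and (2.8) has no stable fixed point.

### (b) Discontinuity of the order parameter

In case (A) we follow the method of Coleman & Weinberg (1973) and Rudnick (1978). We stop the flow at the scale $l^*$ corresponding to $t^*$, set $\sigma=0$, and direct $\boldsymbol\phi$ so that $V=0$. Then
$$M=r+U\phi^2,\qquad U=U_0+\mathbf U\cdot\mathbf X/X_0 .$$
Because $V$ has a minimum in this direction, $U\ge0$. Furthermore $\langle U^2\rangle\ge A^2>0$, since $A=0$ holds only on the invariant set above, which cannot be reached at finite $t$.

Neglecting $r$ in $M$, we obtain from (2.7)
$$G=\tfrac12r\phi^2+\tfrac12b\,\phi^4\ln\frac{\phi^2}{\phi_0^2},\qquad b=\kappa\langle U^2\rangle, \tag{3.5}$$
$$\ln\phi_0^2=\frac{\langle U^2\ln(4K\Lambda^2e^{-2l^*}/U)\rangle}{\langle U^2\rangle}-\frac12 .$$
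The conditions $G=\partial G/\partial\phi=0$ locate a first-order transition at
$$\phi_*^2=\phi_0^2/e,\qquad r_*=b\,\phi_*^2>0. \tag{3.6}$$
Here $r_*/U\phi_*^2$ is of the order of the small coupling $\kappa U$, which justifies the neglect of $r$.

Thus the shear jumps by $\phi_*\propto e^{-l^*}$, while $c_{44}=r_*\propto e^{-2l^*}$ is still positive.

## 4. Hexagonal crystals

### (a) Flow diagram

In the class $6/mmm$ we have $S=s_{11}$. With $J=(\lambda-\mu)^2/S$, equations (2.8) reduce to
$$v'=-(9v^2+10vJ+3J^2),\qquad \mu'=-(v+J)\mu,$$
$$\lambda'=-(4v+2J)\lambda,\qquad S'=2\lambda^2+\mu^2. \tag{4.1}$$
In (3.6) one now has $b=\frac38\kappa J^2$.

For $\mu\neq0$, put $\rho=\lambda/\mu$ and $y=vS/\mu^2$. Let a dot denote $d/d\zeta$, with $d\zeta=\mu^2dt/S$. The flow becomes planar:
$$\dot\rho=-\rho\,[3y+(1-\rho)^2],$$
$$\dot y=y\,[1+2\rho^2-8(1-\rho)^2]-7y^2-3(1-\rho)^4. \tag{4.2}$$

Case (B) means convergence to $(\rho,y)=(1,0)$. The eigenvalues at this point are 3 and 0. On the centre manifold,
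$$y=(\rho-1)^4+\dots,\qquad \dot\rho=-(\rho-1)^2+\dots \tag{4.3}$$
The point is therefore a saddle-node with a repelling hyperbolic direction. Exactly one orbit tends to such a point as $\zeta\to\infty$ (Perko 2001, §2.11), and by (4.3) it lies in $\rho>1$, $y>0$.

Follow this orbit backwards. It stays in $y>0$, because $\dot y<0$ on the line $y=0$, and $\rho$ increases along it. On compact subsets of $\rho>1$ one has $|dy/d\rho|\le\mathrm{const}\,(1+y)$. The orbit is therefore a graph $y=y_c(\rho)$ over all $\rho>1$.

*For $\lambda/\mu\le1$, the transition is of first order for every $v>0$. For $\lambda/\mu>1$, it is of first order except at the single value $v_c=y_c\mu^2/S$.*

In a pressure–temperature diagram, the discontinuity can thus vanish at an isolated point of the transition line.

It remains to consider $\mu=0$. If $\lambda\ne0$, the combination $w=v+J$ obeys $w'=-9w^2$, and $(1/J)'=8w/J-2$. Since $w\le1/9t$, we have $(t^{-8/9}/J)'\le-2t^{-8/9}$. So $J$ diverges at finite $t$, and $v$ changes sign beforehand. This is the Larkin–Pikin mechanism. If $\lambda=\mu=0$, then $v\simeq1/9t$ stays positive.

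Suppose now that the cubic couplings are weak, so that $y_0\gg1$ at fixed ratios $\lambda/\mu$ and $\lambda_3/\mu$. The subscript 0 denotes bare values. Initially $v\propto(1+9v_0t)^{-1}$, and the conventional logarithms appear as a transient. During this stage
$$y\simeq y_0(1+9v_0t)^{-7/9},\qquad \rho\simeq\rho_0\,(y/y_0)^{3/7}.$$
It ends when $y$ is of order one, so that
$$l^*\propto\frac{y_0^{9/7}}{\kappa_0v_0}. \tag{4.4}$$
The volume coupling alone would give the ninth power of the corresponding ratio. The transition is therefore driven by the shear coupling $\mu$.

In the final stage $\rho\to0$, so that $\dot y=-(7y^2+7y+3)$ and $d\ln S/d\zeta=1$. Integrating from $y=\infty$ to $y=0$, we find the basal compliance of the high-temperature phase at the transition:
$$\frac{s_{11}^*}{s_{11,0}}\to\exp\Big[\frac2{\sqrt{35}}\arctan\sqrt{\frac57}\,\Big]\approx1.268. \tag{4.5}$$
This ratio contains no material parameter.

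### (b) Critical statics at the exceptional points

The exponents require the flow of $K$. Take a background $\bar h$ with in-plane wave vector $\mathbf k$, and put $\mathbf P=\mathbf p+\mathbf k$. In (2.4), at wave vector $\mathbf P$, we have
$$\delta E_\perp=-\mathcal T\,\bar h\,h_{\mathbf p},\qquad \delta E_3-\nu\,\delta E_\perp=iqh_{\mathbf P}-\mathcal A\,\bar h\,h_{\mathbf p},$$
$$\mathcal T=(\lambda-\mu)\,\mathbf k\cdot\mathbf p-2\mu\,(\mathbf k\times\mathbf p)^2/P^2,\qquad \mathcal A=\lambda_3\,\mathbf k\cdot\mathbf p-\nu\,\mathcal T .$$
Let $\tilde{\mathcal A}$ be $\mathcal A$ with $\mathbf p\to-\mathbf P$, and let $D_p=(Bq^2+Kp^4)^{-1}$. Apart from terms proportional to $k^2$, the self-energy is
$$\frac{\Sigma}{k_BT}=\int\frac{d^2p\,dq}{(2\pi)^3}\Big[\Big(B\mathcal A^2+\frac{\mathcal T^2}S\Big)D_p-\tfrac12B^2q^2(\mathcal A-\tilde{\mathcal A})^2D_pD_P\Big].$$
Integrating over $q$ and symmetrizing the first term gives
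$$\frac{\Sigma}{k_BT}=\frac1{\sqrt{BK}}\int\frac{d^2p}{(2\pi)^2}\Big[\frac{B(\mathcal AP^2+\tilde{\mathcal A}p^2)^2}{4p^2P^2(p^2+P^2)}+\frac{\mathcal T^2}{2Sp^2}\Big].$$

With $\theta$ measured from $\mathbf k$,
$$\mathcal AP^2+\tilde{\mathcal A}p^2=k^2p^2\{[\lambda_3-\nu(\lambda+\mu)]\cos2\theta+2\nu\mu\}+O(k^3).$$
In the second term we use $\mathbf P$ as the integration variable. The coefficient of $k^4/P^2$ in $\mathcal T^2/p^2$ has angular mean $\frac12\mu(\mu+2\lambda)$. Therefore
$$(\ln K)'=B\{[\lambda_3-\nu(\lambda+\mu)]^2+8\nu^2\mu^2\}+\frac{4\mu(\mu+2\lambda)}S. \tag{4.6}$$

If $B^{-1}\propto t^\alpha$ and $K\propto t^\beta$, then $dt=\kappa\,dl$ gives $l\propto t^{1-\alpha/2+3\beta/2}$. The flow ends at $l\simeq\frac12|\ln\tau|$. There are four continuous cases.

(i) *$v=v_c$ and $\lambda_3\ne0$.* The couplings $\lambda$, $\lambda_3$ and $r$ have non-zero limits, and $\mu\to\lambda$. Equations (2.8) give
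$$S\simeq3\lambda^2t,\qquad \nu\to2\lambda_3/3\lambda,\qquad B^{-1}\simeq\tfrac23\lambda_3^2t .$$
Then (4.6) yields $\beta=\frac{11}2+4=\frac{19}2$, so that $l\propto t^{59/4}$. The specific heat grows as $t$.

(ii) *$v=v_c$ and $\lambda_3=0$.* Here $\alpha=0$ and $\beta=4$, so that $l\propto t^7$. Again $r$ has a non-zero limit and $C\propto t$.

(iii) *$\lambda=\mu=0$ and $\lambda_3\ne0$.* Both $r$ and $\lambda_3$ decay as $t^{-4/9}$, and $C\propto t^{1/9}$. Hence $\alpha=1/9$, $\beta=1/18$ and $l\propto t^{37/36}$.

(iv) *$\lambda=\mu=\lambda_3=0$.* The same powers of $t$ hold for $r$ and $C$, now with $l\propto t$.

The results are collected in table 1, where $K\propto|\ln\tau|^{r_K}$. In cases (i) and (ii), (4.3) gives $\rho-1\simeq3/\ln t$, so the laws hold up to powers of $\ln|\ln\tau|$.

**Table 1.** *Continuous transitions in the class $6/mmm$.*

| Case | Parameters tuned besides $T$ | $r_\chi$ | $r_C$ | $r_K$ |
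|---|---|---|---|---|
| (i) | 1 | 0 | 4/59 | 38/59 |
| (ii) | 2 | 0 | 1/7 | 4/7 |
| (iii) | 2 | 16/37 | 4/37 | 2/37 |
| (iv) | 3 | 4/9 | 1/9 | 0 |

These special cases provide independent checks of (2.8) and (4.6). Case (i) reproduces the exponents of nematic elastomers, case (ii) those of the truncated model of Stenull & Lubensky (2004), and case (iv) those of Folk *et al.* (1976). Setting $v=\lambda=\mu=0$ gives the smectic laws $B\propto l^{-4/5}$ and $K\propto l^{2/5}$. Case (iii) is a single-field model of the kind studied for smectics by Grinstein & Pelcovits (1982).

We claim no novelty for the exponent values. What is new is which of these fixed points a crystal can reach, and with how much tuning.

### (c) The clamped crystal

A clamped sample can survive the vanishing of a macroscopic modulus, so we must follow the flow beyond $t^*$.

The relevant local instability is a thin plate whose normal is nearly parallel to $\boldsymbol\phi$. A slight tilt of the plate cancels the first term of (2.4), while $E_\perp=\frac12(\lambda-\mu)\phi^2$. Its energy density is therefore
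$$\tfrac12r\phi^2+\tfrac18w\phi^4,\qquad w=v+J .$$
For a wide plate the edge energy is negligible. If $w$ turns negative at some scale, plates of finite shear appear while $r>0$, whatever the boundary conditions.

Let $\mu\ne0$, and define $f=\mu(\mu-\lambda)/S$ and $g=\mu^2/S$. Unlike $v$ and $\lambda$, the variables $w$, $f$ and $g$ remain regular when a macroscopic modulus passes through zero. Equations (4.1) become
$$w'=-6w^2-3(w-f)^2,$$
$$f'=3g(w-f)-5wf+2f^2,$$
$$g'=-2wg-g^2-2(g-f)^2. \tag{4.7}$$

Suppose that $v\ne v_c$, and that $w>0$ with all three variables finite for all $t$. By §4(a), $v$ becomes negative. Equation (4.1) implies $v'\le-\frac23v^2$, so $v=w-f^2/g$ diverges at finite $t$. Hence $g$ reaches zero. It does so with $f\ne0$, because the line $f=g=0$ is invariant, and therefore it becomes negative.

From then on, $x=-1/g$ is positive. Using $w\le1/6t$, we find
$$x'\le2wx-1\le\frac x{3t}-1 .$$
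Thus $(t^{-1/3}x)'\le-t^{-1/3}$, and $x$ vanishes at finite $t$. This contradicts the supposition.

While $w>0$, the first equation in (4.7) makes $f$ square integrable on finite intervals. The second then shows that $f$ stays finite as long as $g$ does. The only possible divergence is therefore $g\to-\infty$. Since
$$\frac1S=\frac{2c_{66}\,[(c_{11}+c_{12})c_{33}-2c_{13}^2]}{c_{11}c_{33}-c_{13}^2},$$
this requires $c_{11}c_{33}-c_{13}^2\to0$.

*For $\mu\neq0$ and $v\ne v_c$, the flow reaches at a finite scale either the plate instability $w=0$ or the vanishing of $c_{11}c_{33}-c_{13}^2$.*

In the second case an entire acoustic branch softens, and the weak-coupling expansion ends. Neither event is prevented by clamping, and neither leaves a continuous transition at weak coupling.

## 5. Summary and comparison with related systems

The two classes of soft sector respond differently to anharmonic coupling between acoustic phonons. For $m=1$ this coupling is irrelevant, and the classical exponents remain valid. For $m=2$ it is marginal, and it removes the stable fixed point. The logarithmic corrections (1.1) then describe a transient, which ends in the first-order transition (3.6). Its discontinuity is exponentially small in the inverse coupling and may be hard to resolve, but it is preceded by the finite softening (4.5).

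This confirms, for generic planar instabilities, the discontinuity that Schwabl & Täuber (1996) anticipated in free crystals. The mechanism differs from the magnetostrictive one, however. It is dominated by the coupling to in-plane shear, and in the class $6/mmm$ it persists under clamping. In this respect it resembles the instability of magnets with anisotropic elasticity (de Moura *et al.* 1976).

The complete model also differs from its truncation by Stenull & Lubensky (2004), whose critical point needs two tuned parameters. Since (2.2) is the strain-only free energy of the smectic-A to smectic-C transition in elastomers (Stenull & Lubensky 2006), our conclusions apply there as well, provided that random stresses can be neglected.

The recursion relations are those of the perturbative renormalization group, and it is for these equations that the statements in §§3 and 4 are proved. We have not excluded a strong-coupling critical point. In tetragonal crystals we have assumed (H). The exact count of tuned parameters and the clamped result are established only for $6/mmm$. Non-centrosymmetric classes, dynamics and disorder have not been treated.
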